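\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\DeclareMathOperator{\tw}{\mathbf{tw}}
\DeclareMathOperator{\be}{H}

\title{Faster quantum algorithms for treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster exact algorithms for the treewidth of a graph on $n$ vertices.
The best previous quantum bounds, due to Kļevickis, Prūsis and Vihrovs (2022), are $O(1.538^n)$ time with exponentially large QRAM and $O(1.618^n)$ time in polynomial space.
We obtain two quantum algorithms:
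\begin{itemize}
    \item $O^*(\sqrt{2^n})=O(1.415^n)$ time and polynomial space, without QRAM;
    \item $O(1.387^n)$ time and space, with QRAM.
\end{itemize}
The first is a quadratic speedup of a new deterministic algorithm with $O^*(2^n)$ time and polynomial space.
The previous classical bound in polynomial space was $O(2.616^n)$, by Fomin and Villanger.
All three algorithms rest on two facts.
Once we know which vertices of an elimination ordering start a new bag, recovering the ordering is a path problem in a hypercube of at most half the original dimension.
Moreover, the more candidates there are for this set of vertices, the easier it is to find the surrounding separator by sampling, so guessing the set is free overall.
\end{abstract}

\section{Introduction}

Many NP-hard problems ask for the best ordering of $n$ objects.
Dynamic programming over subsets \cite{Bel62,HK62} typically solves them in $O^*(2^n)$ time and space, and divide \& conquer \cite{GS87} in $O^*(4^n)$ time and polynomial space.
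Both methods have quantum speedups.
Grover's search brings the second down to $O^*(2^n)$.
Ambainis et al.~\cite{ABI19} brought the first down to $O^*(1.817^n)$, at the price of an exponentially large quantum random access memory (QRAM).
Recent work trades this memory for time \cite{CVZZ26} and improves the exponents for particular problems \cite{Miy26,MT26}.

Treewidth is an ordering problem for which the generic bounds can be beaten.
Classically, it can be computed in $O(1.7347^n)$ time and exponential space \cite{FTV15}, or in $O(2.616^n)$ time and polynomial space \cite{FV12}.
Kļevickis, Prūsis and Vihrovs \cite{KPV22} turned the latter algorithm into quantum algorithms with running time $O(1.618^n)$ in polynomial space and $O(1.538^n)$ with QRAM.
To our knowledge these four bounds have not been improved.
Two recent preprints report subexponential algorithms for 3-SAT \cite{Ope26,Cla26}, and a subsequent one treats ordering problems such as bandwidth and pathwidth \cite{SVO26}.
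We are not aware of such a result for treewidth, and nothing below depends on these preprints.

The algorithms of \cite{FV12,KPV22} guess a separator in the middle of a tree decomposition and then order each remaining component $C$ by a generic method.
In polynomial space this takes $4^{|C|}$ classical steps, and our aim is to pay only $2^{|C|}$ on average.
We split the vertices of an ordering of $C$ into those that start a new bag, forming a set $J$, and the rest.
If the order of one class is known, the other class can be inserted greedily.
Given $J$, it therefore suffices to order the smaller class, which takes $4^{|C|/2}=2^{|C|}$ steps.

Trying all $2^{|C|}$ sets $J$ would cancel the gain.
However, $J$ always has a connected part that is adjacent to every neighbor of $C$, and such a part determines the separator.
A component with many candidates for $J$ is thus proportionally more likely to be found by a random sample (Lemma~\ref{lem:sample}).
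The two factors cancel, and we obtain:

\begin{restate}{thm:classical}
The treewidth of a graph on $n$ vertices can be computed deterministically in $O^*(2^n)$ time and polynomial space.
\end{restate}

\noindent This also removes the $O^*(\sqrt{2^n})$ space from the classical tradeoff of \cite{KPV22}.
Each of the nested searches admits a quadratic speedup, which already beats the best bound known with QRAM:

\begin{restate}{thm:poly}
A bounded-error quantum algorithm computes the treewidth of a graph on $n$ vertices in $O^*(\sqrt{2^n})$ time and polynomial space, without QRAM.
\end{restate}

\noindent With QRAM, one precalculated table can serve the reduced hypercubes of all components.
This gives our fastest algorithm:

\begin{restate}{thm:main}
With QRAM, a bounded-error quantum algorithm computes the treewidth of a graph on $n$ vertices in $O(1.387^n)$ time and space.
\end{restate}

Several ingredients come from earlier work.
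The search for a central bag follows \cite{BFK12,FV12}, and the representation of a bag by one vertex and its adjacent components is from \cite{Vil06,FV12}.
The global table and the layered search above it follow \cite{KPV22,ABI19}.
Our two greedy rules are relatives of mass elimination \cite{GL89}, safe separators \cite{BK06} and the commitment rules for path-like width parameters \cite{KKK16,KN20}.
What is new is the use of the two rules as complements of each other, which halves the dimension, and the weighted count that pays for the guess.

\section{Preliminaries} \label{sec:prelim}

The notation $O^*$ hides factors polynomial in $n$.
We write $L+z$ for $L\cup\{z\}$ and $L-z$ for $L\setminus\{z\}$.
For an ordering $\pi$, the set of vertices before $z$ is $\pi_{<z}$, and $\pi_{\le z}=\pi_{<z}+z$.

\paragraph{Graph notation.}
The input $G=(V,E)$ has $n$ vertices, and we may assume that it is connected.
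For $L\subseteq V$, let $N(L)$ be the set of vertices outside $L$ with a neighbor in $L$, and let $N[L]=L\cup N(L)$.
The \emph{components} of $L$ are the vertex sets of the connected components of $G[L]$.

\paragraph{Treewidth.}
It suffices to decide whether $\tw(G)\le k$ for each $k<n-1$, so we fix such a $k$.
A set $L$ is \emph{narrow} if each of its components $Q$ has $|N(Q)|\le k$.
An ordering of $L$ is \emph{valid} if all its prefixes are narrow, and $L$ is \emph{feasible} if it has a valid ordering.
Clearly, a set is feasible iff all its components are.
The standard description of treewidth by elimination orderings reads as follows.

\begin{proposition}[Proposition 3 and Lemma 11 in \cite{BFK12}] \label{prop:order}
We have $\tw(G)\le k$ iff $V$ is feasible.
If $\Omega$ is a bag of a tree decomposition of width at most $k$, then $V\setminus\Omega$ is feasible.
\end{proposition}

Conversely, if $|\Omega|\le k+1$, then appending $\Omega$ to a valid ordering of $V\setminus\Omega$ gives a valid ordering of $V$, since each new prefix misses at most $k$ vertices.

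\begin{proposition}[\cite{BT01}] \label{prop:pmc}
There is an optimal tree decomposition in which every bag $\Omega$ is a \emph{potential maximal clique}, that is:
\begin{enumerate}[(P1)]
    \item no component $D$ of $V\setminus\Omega$ has $N(D)=\Omega$;
    \item any two non-adjacent vertices of $\Omega$ both lie in $N(D)$ for some component $D$ of $V\setminus\Omega$.
\end{enumerate}
\end{proposition}

\paragraph{Approximations.}
For $\delta\le 1/2$, an $m$-element set has at most $2^{\be(\delta)m}$ subsets of size at most $\delta m$, where $\be$ is the binary entropy.
Section~\ref{sec:main} uses the values
\[
\be(\tfrac1{10})<0.469,\quad \be(\tfrac14)<0.812,\quad \log_2 1.817<0.862,\quad \log_2\tfrac1{0.43}<1.218,\quad \log_2\tfrac1{0.57}<0.811 .
\]

\paragraph{Quantum subroutines.}
We say that a quantum procedure has \emph{cost} $X$ if it runs in time $O^*(\sqrt X)$.
The cost of polynomially many procedures run in sequence is the largest of their costs.
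Our procedures either fail or return a path or an ordering, which is checked before use.
Errors are therefore one-sided, and polynomially many repetitions reduce a constant failure probability to $2^{-n^2}$.
A procedure with such a small error can replace an exact one inside any search of length $2^{O(n)}$.
As in \cite{ABI19,KPV22}, QRAM \cite{GLM08} allows reading and writing at a superposition of addresses in time polynomial in $n$.

\begin{theorem}[Amplitude amplification \cite{BHMT02}] \label{thm:aa}
Given a procedure $\mathcal A$ and $\epsilon>0$, there is a procedure with $O(1/\sqrt\epsilon)$ calls to $\mathcal A$ and its inverse that succeeds with probability at least $1/2$ whenever $\mathcal A$ succeeds with probability at least $\epsilon$.
\end{theorem}

Thus amplification multiplies the cost by $1/\epsilon$.

\begin{theorem}[Quantum backtracking \cite{Mon18}] \label{thm:back}
Consider a binary tree of depth at most $n$ in which the children of a node can be computed in polynomial time.
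Suppose that deciding whether a leaf is marked has cost $X$.
Given $T$, there is a procedure of cost $TX$ that finds a marked leaf with bounded error, provided that one exists and the tree has at most $T$ nodes.
Its space overhead is polynomial.
\end{theorem}

An instance of \emph{hypercube path} of dimension $m\le n$ is a directed graph on the subsets of an $m$-element set.
Its edges have the form $A\to A+j$ and can be recognized in time polynomial in $n$.
The task is to find a path from the empty set to the full set.

\begin{theorem}[\cite{GS87,ABI19,KPV22}] \label{thm:cube}
Hypercube path of dimension $m$ can be solved
\begin{enumerate}[(a)]
    \item deterministically in $O^*(4^m)$ time and polynomial space;
    \item quantumly at cost $4^m$ in polynomial space;
    \item quantumly with QRAM in $O^*(1.817^m)$ time, hence at cost $2^{1.724m}$.
\end{enumerate}
\end{theorem}

For (a) and (b), one searches over the at most $2^m$ middle vertices and recurses on two subcubes of half the dimension.
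In (b), each of the $O(\log m)$ levels applies Theorem~\ref{thm:aa} and loses only a constant factor.
In (c), the path is recovered by polynomially many calls to the decision algorithm of \cite{ABI19}.

\section{Combinatorial lemma} \label{sec:comb}

This section strengthens, for the sets that we need, the following bound of Fomin and Villanger.

\begin{lemma}[Lemmas 3.1 and 3.2 in \cite{FV12}] \label{lem:fv}
For a vertex $v$ and $b,f\ge0$, at most $\binom{b+f}{b}$ connected sets $K\ni v$ have $|K|=b+1$ and $|N(K)|=f$.
They can be listed in $O^*(\binom{b+f}{b})$ time and polynomial space.
\end{lemma}

In particular, the connected sets with $|N[K]|\le t$ can be listed in $O^*(2^t)$ time.

A nonempty connected set $C$ is a \emph{block} if some component $R$ of $V\setminus N[C]$ has $N(R)=N(C)$.
For any nonempty connected $C$, a set $W\subseteq C$ is a \emph{core} of $C$ if some component of $W$ is adjacent to every vertex of $N(C)$.
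Let $\nu(C)$ be the number of cores of $C$.
The set $C$ itself is a core, and any subset of $C$ that contains a core is a core.

We show that the bound $O^*(2^t)$ survives when every block is counted $\nu(C)$ times.
The proof uses the following procedure $\textsc{Sample}_p$.
\begin{enumerate}
    \item Put each vertex into $W$ independently with probability $p$, and pick $v,w\in V$ uniformly.
    \item Let $K$ be the component of $W$ containing $v$, and $R$ the component of $V\setminus N[K]$ containing $w$.
    \item Return the component of $V\setminus N(R)$ containing $v$. Fail if any of these sets is undefined.
\end{enumerate}

\begin{lemma} \label{lem:sample}
Let $C$ be a block with $|C|=c$ and $|N(C)|=s$.
Then $\textsc{Sample}_p$ returns $C$ with probability at least $p^c(1-p)^s/n^2$, and $\textsc{Sample}_{1/2}$ returns $C$ with probability at least $\nu(C)\,2^{-c-s}/n^2$.
Consequently, the sum of $\nu(C)$ over all blocks with these two sizes is at most $n^2 2^{c+s}$.
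\end{lemma}

\begin{proof}
Suppose that $W\cap N[C]$ is a core of $C$.
With probability at least $1/n^2$, the vertex $v$ lies in a component of this core adjacent to all of $N(C)$, and $w$ lies in a component $R_0$ of $V\setminus N[C]$ with $N(R_0)=N(C)$.
As $W$ avoids $N(C)$, the set $K$ is that component of the core, so $N(C)\subseteq N[K]\subseteq N[C]$.
Then $R_0$ avoids $N[K]$ and all its neighbors are in $N[K]$.
Hence $R=R_0$, and the output is $C$.

The event $W\cap N[C]=C$ has probability $p^c(1-p)^s$.
For $p=1/2$, each of the $\nu(C)$ cores equals $W\cap N[C]$ with probability $2^{-c-s}$.
The last claim holds because the probabilities of distinct outputs add up to at most $1$.
\end{proof}

\section{Fixed component algorithms} \label{sec:fixed}

Here we decide whether a given connected set $C$ is feasible, in time proportional to $\nu(C)\,2^{|C|}$.

\subsection{Absorbed vertices}

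Let $z\notin L$, and let $Q$ be the component of $L+z$ containing $z$.
Every component $F$ of $Q-z$ satisfies $z\in N(F)\subseteq N(Q)+z$.
We say that $L$ \emph{absorbs} $z$ if $N(F)=N(Q)+z$ for some such $F$.
This can be checked in polynomial time.

\begin{lemma} \label{lem:absorb}
Let $L\subseteq L'\subseteq V-z$.
\begin{enumerate}[(a)]
    \item If $L$ absorbs $z$, then so does $L'$.
    \item If $L$ absorbs $z$ and $L$ is narrow, then $L+z$ is narrow.
    \item If $L$ does not absorb $z$ and $L+z$ is narrow, then $L$ is narrow.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $N(F)=N(Q)+z$.
Let $Q'\supseteq Q$ be the component of $z$ in $L'+z$, and $F'$ the component of $Q'-z$ containing $F$.
Take any $x\in N(Q')$ and a path from $z$ to $x$ whose other vertices lie in $Q'$.
Its first vertex $y$ outside $Q$ belongs to $N(Q)\subseteq N(F)$.
The part of the path from $y$ to $x$ avoids $z$, so all its vertices except $x$ lie in $F'$.
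Whether or not $y=x$, this gives $x\in N(F')$.

For (b) and (c), the components of $L$ and $L+z$ differ only inside $Q$.
In (b), we have $|N(Q)|=|N(F)|-1$ for some component $F$ of $Q-z$.
In (c), we have $|N(F)|\le|N(Q)|$ for every such $F$.
\end{proof}

For an ordering $\pi$ of $C$, let $J(\pi)$ be the set of vertices $z$ that are not absorbed by $\pi_{<z}$.
Informally, these are the vertices whose elimination starts a new bag.

\begin{lemma} \label{lem:core}
If $\pi$ is an ordering of a nonempty connected set $C$, then $J(\pi)$ is a core of $C$.
\end{lemma}

\begin{proof}
We find, by induction on $|C|$, a nonempty connected set $K\subseteq J(\pi)$ with $N(C)\subseteq N(K)$.
Let $z$ be the last vertex, and let $F_1,\dots,F_t$ be the components of $C-z$, where possibly $t=0$.
Restricting $\pi$ to $F_i$ does not change which vertices of $F_i$ are absorbed.
So there are connected sets $K_i\subseteq J(\pi)\cap F_i$ with $z\in N(F_i)\subseteq N(K_i)$.

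If $z$ is absorbed, then $N(C)\subseteq N(F_i)$ for some $i$, and we take $K=K_i$.
Otherwise $z\in J(\pi)$, and we take $K=\{z\}\cup K_1\cup\dots\cup K_t$.
This set is connected.
Every vertex of $N(C)$ is adjacent to $z$ or to some $F_i$, and therefore to $K$.
\end{proof}

\subsection{Halving the hypercube}

Fix a narrow connected set $C$.
The \emph{closure} $\overline A$ of $A\subseteq C$ is obtained by adding, as long as possible, a vertex of $C$ that the current set absorbs.
By Lemma~\ref{lem:absorb}(a), it is the smallest superset of $A$ in $C$ that absorbs no further vertex of $C$.
In particular, it does not depend on the choices made, and $A\subseteq L\subseteq\overline A$ implies $\overline L=\overline A$.

The \emph{forward instance} of a set $J\subseteq C$ is the hypercube on the subsets of $J$ in which
\begin{equation} \label{eq:edge}
A\to A+j \text{ is an edge}\quad\Longleftrightarrow\quad \overline A+j \text{ is narrow.}
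\end{equation}
We call it \emph{positive} if $\overline J=C$ and there is a path from $\varnothing$ to $J$.

\begin{lemma} \label{lem:forward}
The path of a positive forward instance yields a valid ordering of $C$ in polynomial time.
Conversely, if $\pi$ is a valid ordering of $C$ and $J(\pi)\subseteq J\subseteq C$, then the forward instance of $J$ is positive.
\end{lemma}

\begin{proof}
Follow the path while maintaining a valid ordering of $\overline A$.
Initially we go from $\varnothing$ to $\overline\varnothing$ by adding absorbed vertices.
On an edge $A\to A+j$, we append $j$ unless it is already present, which gives the narrow set $\overline A+j$.
We then append absorbed vertices until we reach $\overline{A+j}$.
All prefixes are narrow by Lemma~\ref{lem:absorb}(b), and we end with $\overline J=C$.

For the converse, traverse $J$ in the order $\pi$.
Let $j\in J$ and $A=J\cap\pi_{<j}$.
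Each vertex of $\pi_{<j}\setminus A$ is absorbed by its predecessors, so $A\subseteq\pi_{<j}\subseteq\overline A$ by induction along $\pi$.
The same argument gives $\overline J=C$.
Now $\overline A$ arises from $\pi_{<j}$ by successively adding absorbed vertices.
Add the same vertices to the narrow set $\pi_{\le j}$, skipping $j$ if it occurs.
Each of them is still absorbed by Lemma~\ref{lem:absorb}(a), so the set stays narrow by (b).
Hence $\overline A+j$ is narrow, and $A\to A+j$ is an edge.
\end{proof}

This proof uses only parts (a) and (b) of Lemma~\ref{lem:absorb} and the fact that $\varnothing$ is narrow.
All three facts survive complementation.
Call $L\subseteq C$ \emph{co-narrow} if $C\setminus L$ is narrow, and say that $L$ \emph{co-absorbs} $z\in C\setminus L$ if $C\setminus(L+z)$ does not absorb $z$.
Then $\varnothing$ is co-narrow because $C$ is narrow.
The analogue of (a) follows from (a), and the analogue of (b) is exactly (c).
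The \emph{backward instance} of $J$ is the forward instance of $C\setminus J$ defined with these notions.

\begin{lemma} \label{lem:backward}
The path of a positive backward instance yields a valid ordering of $C$ in polynomial time.
Conversely, if $\pi$ is a valid ordering of $C$, then the backward instance of $J(\pi)$ is positive.
\end{lemma}

\begin{proof}
An ordering $\pi$ is valid iff all prefixes of its reverse are co-narrow.
In the reverse, a vertex $z$ is co-absorbed by its predecessors iff $\pi_{<z}$ does not absorb $z$.
So the vertices that are not co-absorbed form the set $C\setminus J(\pi)$, and the proof of Lemma~\ref{lem:forward} applies.
\end{proof}

The two instances have dimensions $|J|$ and $|C|-|J|$, so one of them has dimension at most $|C|/2$.

\subsection{Searching over the cores}

\begin{lemma} \label{lem:test}
There is a procedure $\textsc{Test}(C,M)$ that, for a connected set $C$ and an integer $M\ge1$, either fails or returns a valid ordering of $C$.
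It succeeds if $C$ is feasible and $\nu(C)\le M$.
It has a deterministic version with $O^*(M2^{|C|})$ time and a bounded-error quantum version of cost $M2^{|C|}$, both in polynomial space.
\end{lemma}

\begin{proof}
Fail if $C$ is not narrow.
Otherwise go through the vertices of $C$ in a fixed order and branch on keeping or discarding each.
Discarding is allowed only if the vertices not yet discarded still form a core.
Since cores are closed under supersets in $C$, the leaves of this tree are exactly the cores, and it has at most $(n+1)\nu(C)$ nodes.

Mark a leaf $J$ if the smaller of its two instances is positive.
By Theorem~\ref{thm:cube}, deciding this takes classical time $O^*(2^{|C|})$ or has quantum cost $2^{|C|}$.
A marked leaf yields a valid ordering.
If $\pi$ is a valid ordering, then $J(\pi)$ is a leaf by Lemma~\ref{lem:core}, and it is marked by Lemmas~\ref{lem:forward} and~\ref{lem:backward}.
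Classically, we traverse the tree depth-first and stop after $M$ leaves.
Quantumly, we apply Theorem~\ref{thm:back} with $T=(n+1)M$.
\end{proof}

\section{The polynomial space algorithm} \label{sec:poly}

We first choose a bag with balanced components, and then show how to find it from one of them.

\begin{lemma} \label{lem:center}
If $\tw(G)\le k$, there is a potential maximal clique $\Omega$ with $|\Omega|\le k+1$ such that every component $C$ of $V\setminus\Omega$ is a feasible block with $|C|\le n-|N[C]|$.
\end{lemma}

\begin{proof}
Take the decomposition of Proposition~\ref{prop:pmc}.
A tree edge whose two bags intersect in $S$ splits $V\setminus S$ into two sides.
Direct the edge towards the larger side, breaking ties arbitrarily, and let $\Omega$ be the bag at a sink.
A component $C$ of $V\setminus\Omega$ lies in the far side $B$ of some edge at the sink, and $N(C)\subseteq S$ for this edge.
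Hence $|C|\le|B|\le n-|B|-|S|\le n-|N[C]|$.
The set $C$ is feasible by Proposition~\ref{prop:order}.

By (P1) there is $z\in\Omega\setminus N(C)$.
Let $R$ be the component of $V\setminus N[C]$ containing $z$, so that $N(R)\subseteq N(C)$.
By (P2), each $x\in N(C)$ is adjacent to $z$ or to a component $D$ of $V\setminus\Omega$ with $z\in N(D)$.
Such a $D$ differs from $C$ and so lies in $R$.
Thus $N(R)=N(C)$, and $C$ is a block.
\end{proof}

Let $\Omega$ be a potential maximal clique and $C$ a component of $V\setminus\Omega$.
Write $Y=V\setminus N[C]$, $r=|Y|$ and $Z=\Omega\cap Y$.
The other components of $V\setminus\Omega$ partition $Y\setminus Z$.
For $x\in\Omega$, let $K_x$ consist of $x$ and those other components that are adjacent to $x$.
Then
\begin{equation} \label{eq:rep}
\Omega=N(C)\cup\{x\}\cup\bigl(N(K_x)\cap Y\bigr).
\end{equation}
Indeed, no vertex of another component lies in $N(K_x)$, while every vertex of $Z-x$ does, by (P2) and since it is not adjacent to $C$.

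This suggests a procedure $\textsc{Complete}_p(C)$.
Pick $x\in V$ uniformly, and put each vertex of $Y$ into $W$ independently with probability $p$.
Return the right side of \eqref{eq:rep}, with the component of $x$ in $W+x$ in place of $K_x$.
The output is $\Omega$ if $x\in\Omega$ and $W$ contains $K_x-x$ and avoids $Z$.
So, for every $x\in\Omega$,
\begin{equation} \label{eq:complete}
\Pr[\textsc{Complete}_p(C)=\Omega]\ \ge\ p^{|K_x|-1}(1-p)^{|Z|}/n .
\end{equation}

\begin{lemma} \label{lem:complete}
Let $c_2$ be the largest size of a component of $V\setminus\Omega$ other than $C$, or $0$ if there is none.
Then $\textsc{Complete}_{1/2}(C)$ returns $\Omega$ with probability at least $2^{c_2-r}/n$.
Also, given $C$ and $c_2$, a list of sets that includes $\Omega$ can be generated deterministically in $O^*(2^{r-c_2})$ time and polynomial space.
\end{lemma}

\begin{proof}
By (P1), some $x\in\Omega$ is not adjacent to the largest other component; if there is no other component, take any $x\in\Omega$.
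Then $|K_x|-1+|Z|\le r-c_2$, and \eqref{eq:complete} gives the first claim.
The closed neighborhood of $K_x$ in $G[Y+x]$ has at most $r-c_2+1$ vertices.
For the second claim, try all $x$, apply Lemma~\ref{lem:fv} to $G[Y+x]$, and use \eqref{eq:rep}.
\end{proof}

Algorithm~\ref{alg:main} is the common outline of our three algorithms.
Note that Step~2 is performed outside the search of Step~3.

\begin{algorithm}[ht]
\caption{Deciding whether $\tw(G)\le k$.} \label{alg:main}
For all integers $c_1\ge1$ and $s,c_2\ge0$ such that $r=n-c_1-s\ge\max(c_1,c_2)$:
\begin{enumerate}
    \item Search for a block $C$ with $|C|=c_1$ and $|N(C)|=s$, and a number $M$, for which Steps 2 and 3 both succeed. Accept if they are found.
    \item Run $\textsc{Test}(C,M)$.
    \item Search for a set $\Omega$ with $|\Omega|\le k+1$ such that $C$ is a component of $V\setminus\Omega$, all other components $D$ have $|D|\le c_2$, and $\textsc{Test}(D,M)$ succeeds for each of them.
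\end{enumerate}
\end{algorithm}

If the algorithm accepts, it has valid orderings of all components of $V\setminus\Omega$, so $\tw(G)\le k$.
Conversely, suppose that $\tw(G)\le k$, and let $\Omega^*$ be given by Lemma~\ref{lem:center}.
The set $V\setminus\Omega^*$ is nonempty, as $k+1<n$.
Let $C^*$ be its component with \emph{the largest number of cores}, and let $c_2$ be as in Lemma~\ref{lem:complete}.
The sizes of $C^*$ and $N(C^*)$ satisfy the condition of the algorithm.
For $C=C^*$, $\Omega=\Omega^*$ and any $M\ge\nu(C^*)$, all the tests succeed.
It remains to implement the two searches so that they find $C^*$ and $\Omega^*$.

\subsection{Classical complexity}

\begin{theorem} \label{thm:classical}
The treewidth of a graph on $n$ vertices can be computed deterministically in $O^*(2^n)$ time and polynomial space.
\end{theorem}

\begin{proof}
In Step~1, list the blocks by Lemma~\ref{lem:fv} in $O^*(2^{c_1+s})$ time; each appears at most $n$ times.
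For each block, compute $M=\nu(C)$ by brute force in $O^*(2^{c_1})$ time.
In Step~3, use the list of Lemma~\ref{lem:complete}.
Since $c_1\le r$, the time spent on $C$ is
\[
O^*\bigl(\nu(C)\,2^{c_1}+2^{r-c_2}\cdot\nu(C)\,2^{c_2}\bigr)=O^*\bigl(\nu(C)\,2^r\bigr).
\]
By Lemma~\ref{lem:sample}, the sum over all blocks is $O^*(2^{c_1+s+r})=O^*(2^n)$.
No list is stored, so the space is polynomial.
\end{proof}

\subsection{Quantum complexity}

\begin{theorem} \label{thm:poly}
A bounded-error quantum algorithm computes the treewidth of a graph on $n$ vertices in $O^*(\sqrt{2^n})$ time and polynomial space, without QRAM.
\end{theorem}

\begin{proof}
Try each $M\in\{1,2,4,\dots,2^{c_1}\}$; one of these values satisfies $M/2<\nu(C^*)\le M$.

In Step~3, draw $\Omega$ by $\textsc{Complete}_{1/2}(C)$, check the stated conditions, and amplify with $\epsilon=2^{c_2-r}/(2n)$.
By Lemma~\ref{lem:complete}, this succeeds with probability at least $1/2$ when $C=C^*$ and the parameters are correct.
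Its cost is $2^{r-c_2}\cdot M2^{c_2}=M2^r$.
Step~2 costs $M2^{c_1}\le M2^r$.

In Step~1, draw $C$ by $\textsc{Sample}_{1/2}$, check that it is a block with the required sizes, and run Steps 2 and 3.
For the correct parameters, Lemma~\ref{lem:sample} shows that this succeeds with probability at least $\epsilon=M2^{-c_1-s}/(8n^2)$.
Amplifying with this $\epsilon$ gives the total cost
\[
\frac{2^{c_1+s}}{M}\cdot M2^r=2^n .
\]
All subroutines use polynomial space, and none uses QRAM.
\end{proof}

\section{Improved quantum algorithm} \label{sec:main}

With QRAM we can save a factor of $2^{\sigma n}$ in the cost, where $\sigma=0.058$.
A global table provides this saving in the test of any component with at least $\sigma n$ vertices.
If all components in Step~3 are smaller than that, we save on the search for $\Omega$ instead.

\subsection{Global precalculation}

Closures were defined inside a set $C$.
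For blocks, the choice of $C$ does not matter.

\begin{lemma} \label{lem:global}
A subset $L$ of a block $C$ absorbs no vertex outside $C$.
\end{lemma}

\begin{proof}
A vertex outside $N[C]$ has no neighbor in $L$ and so is not absorbed.
A vertex $z\in N(C)$ has a neighbor $y\notin N[C]$, since $C$ is a block.
This $y$ is a neighbor of the component of $z$ in $L+z$, but of no component of $L$.
\end{proof}

Let $\mathcal H$ be the graph on all subsets of $V$ given by \eqref{eq:edge}, with closures taken in $V$.
By Lemma~\ref{lem:global}, the forward instances of all blocks are subcubes of $\mathcal H$.
Put $a=\lceil n/10\rceil$.
For every set $A$ with $|A|\le a$, we compute a path from $\varnothing$ to $A$ in $\mathcal H$, if there is one, and store it in QRAM.
Classical dynamic programming does this in $O^*(2^{0.469n})$ time.

\begin{lemma} \label{lem:layers}
Given the table, a forward instance of a block with $|J|=d>a$ can be solved at cost $2^{d+1.293(d-a)}$.
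\end{lemma}

\begin{proof}
Let $g=d-a$ and $b=a+\lfloor g/4\rfloor$.
Search over the sets $B\subseteq J$ of size $b$, and for each do two things in sequence.
First, find a path from $B$ to $J$ by Theorem~\ref{thm:cube}(c).
Second, search over the sets $A\subseteq B$ of size $a$, reading a path from $\varnothing$ to $A$ from the table and finding one from $A$ to $B$ by Theorem~\ref{thm:cube}(c).
The two parts contribute the costs
\[
\binom db\,2^{1.724\cdot 3g/4}\le 2^{d+1.293g}
\]
and
\[
\binom db\binom ba\,2^{1.724g/4}=\binom da\binom{g}{\lfloor g/4\rfloor}2^{0.431g}\le 2^{d+0.812g+0.431g}\le 2^{d+1.293g}. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:fasttest}
Given the table, $\textsc{Test}(C,M)$ for a block $C$ can be implemented in polynomial time if $|C|\le a$, and at cost $M2^{|C|-\sigma n}$ otherwise.
\end{lemma}

\begin{proof}
If $|C|\le a$, then by Lemma~\ref{lem:forward} it suffices to look up the forward instance of $J=C$.
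Otherwise we proceed as in Lemma~\ref{lem:test}.
It is enough to show that, for each leaf $J$, one of the two instances can be solved at cost $2^{|C|-\sigma n}$; we mark the leaf according to that instance.

Let $d=|J|$ and $u=|C|-d$.
If $d\le a$, the forward instance is in the table.
If $1.724u\le d+u-\sigma n$, we solve the backward instance by Theorem~\ref{thm:cube}(c).
In the remaining case, $d>a$ and $0.724u>d-\sigma n$.
As $1.724\sigma<1/10$, we get
\[
u-\sigma n>\frac{d-1.724\sigma n}{0.724}\ge\frac{d-a}{0.724}\ge1.293(d-a).
\]
Lemma~\ref{lem:layers} then solves the forward instance at cost at most $2^{d+u-\sigma n}$.
\end{proof}

\subsection{Finding the bag faster}

The next lemma is a sampling version, relative to a known component, of the bound on the number of potential maximal cliques in \cite{Vil06,FV12}.
We give a direct proof.

\begin{lemma} \label{lem:fastbag}
There is a randomized polynomial time procedure with the following property.
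If $\Omega$ is a potential maximal clique and the input $C$ is a component of $V\setminus\Omega$, then it returns $\Omega$ with probability at least $2^{-0.812r-O(\sqrt n\log^2n)}$, where $r=n-|N[C]|$.
\end{lemma}

\begin{proof}
Keep the notation $Y$, $Z$, $K_x$ of Section~\ref{sec:poly}, and let $m=r-|Z|$ be the total size of the other components.
For $p=0.43$ we have
\[
p^{2m/3}(1-p)^{|Z|}\ge2^{-0.812m-0.811|Z|}\ge2^{-0.812r}.
\]
The procedure runs one of two samplers, each with probability $1/2$.
The first is $\textsc{Complete}_p(C)$.
By \eqref{eq:complete}, it suffices if $|K_x|-1\le 2m/3+\sqrt n$ for some $x\in\Omega$.

Suppose instead that $|K_x|-1>2m/3+\sqrt n$ for all $x\in\Omega$.
By (P1), each of the other components is disjoint from some $K_x$, so it has fewer than $m/3$ vertices.
Hence some union $B$ of these components has $m/3\le|B|\le2m/3$, and then $|K_x\cap B|>\sqrt n$ for every $x\in\Omega$.
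Let $t=\lceil\sqrt n\ln n\rceil$.
A sequence of $t$ independent uniform vertices of $B$ misses a given $K_x$ with probability less than $(1-1/\sqrt n)^t\le1/n$.
So some such sequence meets every $K_x$.
The union of the components containing its vertices has neighborhood exactly $\Omega$.

The second sampler picks $t$ uniform vertices of $V$, and a set $W\subseteq Y$ containing each vertex independently with probability $p$.
It returns the neighborhood of the union of those components of $W$ that contain a picked vertex.
The output is $\Omega$ if the sequence above is picked, $B\subseteq W$ and $W\cap Z=\varnothing$.
This has probability at least $n^{-t}p^{2m/3}(1-p)^{|Z|}$.
\end{proof}

\subsection{Final quantum algorithm}

\begin{theorem} \label{thm:main}
With QRAM, a bounded-error quantum algorithm computes the treewidth of a graph on $n$ vertices in $O(1.387^n)$ time and space.
\end{theorem}

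\begin{proof}
Build the table and run the algorithm of Theorem~\ref{thm:poly} with the following changes.
\begin{itemize}
    \item Tests are performed by Lemma~\ref{lem:fasttest}, and sets that are not blocks are rejected. All components of $V\setminus\Omega^*$ are blocks, so this is harmless.
    \item Step~1 uses $\textsc{Sample}_{1/2}$ or $\textsc{Sample}_{0.43}$, each with probability $1/2$.
    \item If $c_2<\sigma n$, then Step~3 draws $\Omega$ by Lemma~\ref{lem:fastbag}, and amplifies accordingly.
\end{itemize}
By Lemma~\ref{lem:sample}, the amplification in Step~1 now needs to multiply the cost only by
\[
\Lambda=\min\bigl(2^{n-r}/M,\ 2^{1.218c_1+0.811s}\bigr).
\]
We show that Steps 2 and 3 each contribute a cost of at most $2^{(1-\sigma)n+o(n)}=2^{0.942n+o(n)}$.

If $c_1\le a$, then Step~2 takes polynomial time and is dominated by Step~3.
Otherwise, since $c_1\le r$, it contributes at most
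\[
\frac{2^{n-r}}{M}\cdot M2^{c_1-\sigma n}\le2^{(1-\sigma)n}.
\]

If $c_2\ge\sigma n$, then each test in Step~3 costs at most $M2^{c_2-\sigma n}$, so this step contributes at most
\[
\frac{2^{n-r}}{M}\cdot2^{r-c_2}\cdot M2^{c_2-\sigma n}=2^{(1-\sigma)n}.
\]

If $c_2<\sigma n$, then all tests in Step~3 are table lookups, and the step contributes $\Lambda\,2^{0.812r+o(n)}$.
For $r\ge0.31n$, the first bound on $\Lambda$ gives the exponent $n-0.188r<0.942n$.
For $r<0.31n$, we use the second bound together with $c_1+s=n-r$ and $c_1\le r$.
The exponent is then at most
\[
0.811(n-r)+0.407r+0.812r=0.811n+0.408r<0.938n .
\]

The search therefore takes $2^{0.471n+o(n)}$ time, which dominates the $O^*(2^{0.469n})$ time of the precalculation.
The space is bounded by the time, and $2^{0.471}<1.3861$.
\end{proof}

\end{document}
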